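\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Fpbar}{\overline{\bF}_p}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\Knum}{\mathrm{K}_{\mathrm{num}}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\Hpar}{\mathrm{H}^1_{\mathrm{par}}}
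\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}

\begin{document}

\title[Numerical Cartan determinants]{Positivity of numerical Cartan determinants via Lefschetz pencils and Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every smooth projective variety over $\Fpbar$, the Lefschetz form on primitive $\ell$-adic Tate classes has as its determinant a positive rational number independent of $\ell$.
It follows that the Tate conjecture implies the Hodge standard conjecture at the level of determinants.
We apply this to a question of Liu, Shen, and Zhang, who asked whether the Euler form on the numerical Grothendieck group always has positive determinant, and who deduced this for even-dimensional varieties from the Hodge standard conjecture.
We give a partial answer that avoids that conjecture: positivity holds for varieties over $\Fpbar$ satisfying the Tate conjecture, and for varieties over any algebraically closed field whose even cohomology is algebraic.
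None of the varieties is assumed to lift to characteristic zero.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n$ over an algebraically closed field.
The Euler form
\[
\chi(E,F) = \sum_j (-1)^j \dim \operatorname{Ext}^j(E,F)
\]
is a nondegenerate, usually nonsymmetric, bilinear form on the numerical Grothendieck group $\Knum(X)$.
Its determinant in any $\bZ$-basis is a nonzero integer $c(X)$, the \emph{numerical Cartan determinant} of $X$.
For example, $c(X) = 1$ if $X$ has a full exceptional collection, and if $X$ is a K3 surface then $c(X)$ is the absolute value of the discriminant of its Picard lattice.

\subsection{The question of Liu, Shen, and Zhang}
The definition makes sense for every smooth proper dg category.
For a finite-dimensional algebra of finite global dimension it gives the determinant of the Cartan matrix, which is $\pm 1$ and is conjectured to be $+1$ \cite{zacharia}.
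Liu, Shen, and Zhang asked whether the sign is positive for all smooth proper dg categories \cite[Question 1.4]{LSZ}.
We study the geometric case.

\begin{question}[\cite{LSZ}]
\label{question-LSZ}
Is $c(X) > 0$ for every smooth projective variety $X$?
\end{question}

Let $\rN^i(X)$ be the $\bQ$-vector space of codimension $i$ cycles modulo numerical equivalence, and let $L$ be an ample class.
For $2i \leq n$ consider the \emph{Lefschetz form}
\begin{equation}
\label{qi}
q_i(x,y) = (-1)^i \int_X L^{n-2i} \, x \, y ,
\end{equation}
and let $\rN^i(X)_{\prim}$ be the kernel of $L^{n-2i+1} \colon \rN^i(X) \to \rN^{n-i+1}(X)$.
The numerical Hodge standard conjecture predicts that $q_i$ is positive definite on $\rN^i(X)_{\prim}$.
By \cite[Theorem~1.5]{LSZ}, the answer to Question~\ref{question-LSZ} is positive if $n$ is odd, or if $n$ is even and $X$ satisfies this conjecture.

In positive characteristic the Hodge standard conjecture is known in few cases.
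Even if one knows exactly which cohomology classes are algebraic, it is unclear how to extract a sign from a vector space over $\bQ_\ell$.
Our aim is to do this for the determinant.

\subsection{Main results}
Suppose that $X$ is defined over $\Fpbar$ and $\ell \neq p$.
Choose a model of $X$ over a finite field, and let
\[
\rT^i_\ell(X) \subset \rH^{2i}(X, \bQ_\ell(i))
\]
be the sum of the generalized eigenspaces of Frobenius whose eigenvalues are roots of unity.
We call its elements \emph{Tate classes}.
This space does not depend on the model, and its dimension $t_i$ does not depend on $\ell$.
Formula~\eqref{qi} defines a nondegenerate symmetric form on its primitive part $\rT^i_\ell(X)_{\prim}$.
Our first result is unconditional.

\begin{theorem}
\label{theorem-tate-classes}
Let $X$ be a smooth projective variety of dimension $n$ over $\Fpbar$, let $L$ be an ample class, and let $2i \leq n$.
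There is a positive rational number $d$ such that for every prime $\ell \neq p$,
\[
\det\bigl(\rT^i_\ell(X)_{\prim}, q_i\bigr) = d \quad \text{in } \bQ_\ell^\times / \bQ_\ell^{\times 2} .
\]
\end{theorem}

To pass to cycles we use the Tate conjecture, in the form
\begin{equation}
\tag{$\rT^i$}
\dim \rN^i(X) = t_i .
\end{equation}
This is Tate's conjecture on the order of the pole of the zeta function, over all sufficiently large finite fields of definition \cite[\S2]{tate}.

\begin{theorem}
\label{theorem-cartan}
Let $X$ be a smooth projective variety of dimension $n$ over $\Fpbar$.
\begin{enumerate}
\item \label{item-hodge}
Let $2i \leq n$, and assume $(\rT^i)$ and $(\rT^{i-1})$.
For every ample class, the form $q_i$ on $\rN^i(X)_{\prim}$ is nondegenerate and has an even number of negative eigenvalues.
\item \label{item-cartan}
Let $n = 2m$, and assume $(\rT^i)$ for all $i$. Then $c(X) > 0$.
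More precisely, choose a model of $X$ over a finite field so large that Frobenius is unipotent on $\rT^m_\ell(X)$, and let $R \in \bQ[t]$ be its characteristic polynomial on $\rH^{2m}(X, \bQ_\ell(m))/\rT^m_\ell(X)$.
Then
\[
c(X) \in R(1) \, R(-1) \cdot \bQ^{\times 2} .
\]
\end{enumerate}
\end{theorem}

Both theorems rest on a formula for the determinant of the cup product, which holds over any algebraically closed field.
We write $b_j$ for the $\ell$-adic Betti numbers.

\begin{theorem}
\label{theorem-determinant}
Let $Y$ be a smooth projective variety of dimension $2m$ over an algebraically closed field in which $\ell$ is invertible. Then
\[
\det\Bigl(\rH^{2m}(Y, \bQ_\ell(m)), \ (-1)^m \int_Y x \, y \Bigr) = (-1)^{b_0 + b_2 + \cdots + b_{2m-2}}
\quad \text{in } \bQ_\ell^\times / \bQ_\ell^{\times 2} .
\]
\end{theorem}

\begin{corollary}
\label{corollary-algebraic}
Let $X$ be an even-dimensional smooth projective variety over an algebraically closed field.
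If $\bigoplus_i \rH^{2i}(X, \bQ_\ell(i))$ is spanned by cycle classes for one prime $\ell$ invertible in the field, then $c(X)$ is a perfect square.
\end{corollary}

\begin{remark}
These results do not settle Question~\ref{question-LSZ} in full.
Over $\Fpbar$ they reduce it to the Tate conjecture, and over other fields they answer it only in the case of Corollary~\ref{corollary-algebraic}.
\end{remark}

\subsubsection*{Outline of the proof of Theorem~\ref{theorem-determinant}}
Over $\bC$ the formula follows from the unimodularity of integral cohomology and the Hodge--Riemann relations.
In general we choose a Lefschetz pencil on $Y$.
Its fibers have odd dimension, so the sheaf of vanishing cycles is tame in every characteristic.
This sheaf therefore lifts to characteristic zero, even if $Y$ does not.
Its cohomology is a subquotient of a space with one basis vector for each singular fiber, and the cup product is induced by a triangular bilinear form with constant diagonal.
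We arrange for the number of singular fibers to be even, so that the determinant of this form is a square.

\subsubsection*{Outline of the proof of Theorem~\ref{theorem-tate-classes}}
If a quadratic space has an isometry without the eigenvalues $\pm 1$, then its determinant can be read off from the characteristic polynomial.
When the isometry is Frobenius, the Weil conjectures show that the result is a positive rational number.
We use this twice.
Applied to the vanishing cohomology of a suitable hypersurface section, it transfers Theorem~\ref{theorem-determinant} from the middle degree to lower degrees.
Applied to the complement of the Tate classes, it gives the theorem.

\subsection{Related work}
Ancona \cite{ancona} proved the Hodge standard conjecture for abelian fourfolds by recovering a real signature from invariants at the finite places, and we follow this general strategy.
The closest result to Theorem~\ref{theorem-cartan}\eqref{item-hodge} is due to Ancona and Marmora \cite{AM}.
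They determine the discriminant, and also the Hilbert symbol, of the intersection form for varieties that admit a CM lifting to characteristic zero.
We treat only the discriminant and assume the Tate conjecture, but we need no lifting of any kind.

The triangular form in \S\ref{section-parabolic} is a version of the classical Seifert form on Lefschetz thimbles; explicit formulas for the cup product on parabolic cohomology can be found in \cite{DW}.
Lemma~\ref{lemma-isometry} is standard, see for instance \cite{GM}.
Combining large monodromy with the Chebotarev theorem to control Frobenius eigenvalues is a method that goes back to Deligne \cite{weil1, weil2}.

\subsection{Organization of the paper}
Section~\ref{section-forms} collects three facts about determinants.
Theorem~\ref{theorem-determinant} is proved in \S\ref{section-cup}, and Theorem~\ref{theorem-tate-classes} in \S\ref{section-primitive}.
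In \S\ref{section-cycles} we deduce Theorem~\ref{theorem-cartan} and Corollary~\ref{corollary-algebraic}.

\subsection{Conventions}
Varieties are connected, and $\ell$ always denotes a prime invertible in the base field.
The determinant of a nondegenerate bilinear form over a field $\Bbbk$ is the determinant of a Gram matrix, viewed in $\Bbbk^\times/\Bbbk^{\times 2}$.
In even dimension it is unchanged when the form is rescaled.

We abbreviate $\rH^{2i}(X) = \rH^{2i}(X, \bQ_\ell(i))$.
In \S\ref{section-cup}, where no Frobenius action is used, we fix a generator of $\bZ_\ell(1)$ and suppress all Tate twists.
We write $e(X)$ for the $\ell$-adic Euler characteristic, which is the degree of the top Chern class.
If $X$ has dimension $2m$, then $e(X) \equiv b_{2m}(X) \pmod 2$ by Poincar\'e duality.

We freely use the weak and hard Lefschetz theorems \cite[\S4.1]{weil2} and the Weil conjectures \cite{weil1}.
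By the latter, the characteristic polynomial of Frobenius on $\rH^{2i}(X)$ lies in $\bQ[t]$, is independent of $\ell$, and has all of its complex roots on the unit circle.
By specialization, the Betti numbers of a smooth projective variety are independent of $\ell$ over any algebraically closed field.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Determinants of bilinear forms}
\label{section-forms}

In this section vector spaces are finite-dimensional over a field of characteristic zero.
The first lemma allows us to pass to a subquotient, even when the ambient form is not symmetric.

\begin{lemma}
\label{lemma-subquotient}
Let $\beta$ be a nondegenerate bilinear form on $W$, and let $I \subset K \subset W$ be subspaces such that:
\begin{enumerate}
\item $\beta(x,y) = \beta(y,x)$ for all $x \in K$ and $y \in W$;
\item $\beta(I,K) = 0$;
\item $\dim I = \dim W/K$.
\end{enumerate}
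Then $\beta$ induces a nondegenerate symmetric form on $K/I$, and
\[
\det(W) = (-1)^{\dim I} \det(K/I) .
\]
\end{lemma}

\begin{proof}
In a basis adapted to $I \subset K \subset W$, the Gram matrix has the shape
\[
\begin{pmatrix} 0 & 0 & P \\ 0 & G & * \\ P^{\mathrm{t}} & * & * \end{pmatrix},
\]
where $P$ is square of size $\dim I$ and $G$ is a Gram matrix for $K/I$.
Exchanging the first and last blocks of columns takes $\dim I$ transpositions and makes the matrix block triangular.
So its determinant is $(-1)^{\dim I} \det(P)^2 \det(G)$.
\end{proof}

\begin{lemma}
\label{lemma-isometry}
Let $\beta$ be a nondegenerate symmetric form on $W$.
Let $g$ be an isometry with characteristic polynomial $R$, and assume $R(1)R(-1) \neq 0$. Then
\[
\det(W) = R(1) \, R(-1) .
\]
If $R \in \bQ[t]$ and all its complex roots have absolute value $1$, then $R(1)R(-1) > 0$.
\end{lemma}

\begin{proof}
The eigenvalues of $g$ occur in pairs $\lambda \neq \lambda^{-1}$, so $\det g = 1$.
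Hence
\[
\det(g - g^{-1}) = \det(g^2 - 1) = R(1) \, R(-1) .
\]
The form $\beta((g - g^{-1})x, y)$ is alternating and nondegenerate, so its determinant is a square.
This proves the formula.
Under the last assumption $R$ is a monic real polynomial with no real roots, so it is positive on the real line.
\end{proof}

\begin{lemma}
\label{lemma-squares}
A nonzero rational number that is a square in $\bQ_\ell$ for all but finitely many $\ell$ is a square in $\bQ$.
\end{lemma}

\begin{proof}
Infinitely many primes are inert in any quadratic field.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The determinant of the cup product}
\label{section-cup}

In this section we work over an algebraically closed field $k$.
We make a topological computation in \S\ref{section-parabolic}, transfer it to tame $\ell$-adic sheaves in \S\ref{section-tame}, and prove Theorem~\ref{theorem-determinant} in \S\ref{section-proof-determinant}.

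\subsection{Parabolic cohomology}
\label{section-parabolic}
Let $U = \bP^1 \setminus \{s_1, \dots, s_r\}$, with inclusion $j \colon U \to \bP^1$.
For a local system $\cV$ on $U$, in either the topological or the $\ell$-adic setting, let
\[
\Hpar(\cV) = \operatorname{im}\bigl(\rH^1_c(U, \cV) \to \rH^1(U, \cV)\bigr) = \rH^1(\bP^1, j_* \cV) .
\]
A symplectic form on $\cV$ induces a symmetric cup product form on $\Hpar(\cV)$.

\begin{proposition}
\label{proposition-topological}
Let $r \geq 2$, and let $g_1, \dots, g_r$ be standard positively oriented generators of $\pi = \pi_1(U(\bC))$, with $g_1 \cdots g_r = 1$.
Let $\cV$ be the local system given by an action of $\pi$ on a symplectic space $V$ over a field $\Bbbk$ of characteristic zero.
Assume that
\[
g_j(x) = x + \epsilon \, (x, \delta_j) \, \delta_j ,
\]
where $\epsilon \in \Bbbk^\times$ is independent of $j$, and the vectors $\delta_j$ are nonzero and span $V$.
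Then $\Hpar(\cV)$ has dimension $r - 2 \dim V$.
If $r$ is even, its determinant is $1$.
\end{proposition}

\begin{proof}
A cocycle $u \colon \pi \to V$ represents a parabolic class if and only if $u(g_j)$ lies in $(g_j - 1)V = \Bbbk \delta_j$ for all $j$.
Write $u(g_j) = a_j \delta_j$, and set
\[
p_j = g_1 \cdots g_j, \qquad p_0 = 1, \qquad \eta_j = p_{j-1} \delta_j .
\]
The cocycle rule gives $u(p_j) = \sum_{i \leq j} a_i \eta_i$.
Since $p_r = 1$ is the only relation in $\pi$, the parabolic cocycles form the space
\[
K = \Bigl\{ a \in \Bbbk^r \ \Big| \ \sum_j a_j \eta_j = 0 \Bigr\} .
\]
We have $\eta_j \equiv \delta_j$ modulo $\delta_1, \dots, \delta_{j-1}$, so the $\eta_j$ span $V$, and $K$ has codimension $\dim V$.
The invariants $V^\pi$ are orthogonal to all $\delta_j$ and hence vanish.
So the coboundaries form a subspace $I \subset K$ of dimension $\dim V$, and $\Hpar(\cV) = K/I$ has the stated dimension.

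Next we compute the cup product.
The group $\rH^*_c(U, \cV)$ is the cohomology of $\pi$ relative to the cyclic subgroups $\langle g_j \rangle$.
In the bar complex, the chain $z = \sum_j [\, p_{j-1} \mid g_j \,]$ has boundary $\sum_j [g_j]$.
As $\rH_2(\pi) = 0$, it represents the relative fundamental class.
A lift of $u$ to a relative cocycle is a choice of vectors $x_j$ with $u(g_j) = (g_j - 1)x_j$, that is, with $\epsilon \, (x_j, \delta_j) = a_j$.
Up to an overall sign, the cup product of this lift with a cocycle $u'$ is
\[
\sum_j \bigl(u(p_{j-1}), \, p_{j-1} u'(g_j)\bigr) - \sum_j \bigl(x_j, u'(g_j)\bigr) .
\]
If $u'$ is parabolic, with $u'(g_j) = a'_j \delta_j$, this equals
\begin{equation}
\label{seifert}
\beta(a,a') = \sum_{i<j} a_i a'_j \, (\eta_i, \eta_j) - \epsilon^{-1} \sum_j a_j a'_j .
\end{equation}

Formula~\eqref{seifert} defines a bilinear form on all of $\Bbbk^r$.
Its Gram matrix is triangular, with determinant $(-\epsilon^{-1})^r$.
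Moreover,
\[
\beta(a,a') - \beta(a',a) = \Bigl( \sum_i a_i \eta_i, \ \sum_j a'_j \eta_j \Bigr) ,
\]
which vanishes for $a \in K$.
If $u$ is the coboundary of $x \in V$, then taking all $x_j = x$ gives a relative coboundary, so $\beta(I,K) = 0$.
Lemma~\ref{lemma-subquotient} therefore applies.
Since $\dim I = \dim V$ is even, it gives $\det(K/I, \beta) = (-\epsilon^{-1})^r$.
For $r$ even this is a square, and the overall sign does not matter because $\dim K/I$ is even.
\end{proof}

\subsection{Tame sheaves}
\label{section-tame}
Now let $U = \bP^1_k \setminus \{s_1, \dots, s_r\}$.
For an inertia group $I_j$ at $s_j$, let $t_\ell \colon I_j \to \bZ_\ell(1) \cong \bZ_\ell$ be the tame character.

\begin{proposition}
\label{proposition-tame}
Let $\cV$ be a nonzero lisse $\bQ_\ell$-sheaf on $U$ with a symplectic form, and let $V$ be its stalk.
Assume that $V$ has no nonzero monodromy invariants, and that $I_j$ acts by
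\begin{equation}
\label{PL}
\sigma(x) = x + \epsilon \, t_\ell(\sigma) \, (x, \delta_j) \, \delta_j ,
\end{equation}
where $\delta_j \neq 0$ and $\epsilon \in \bQ_\ell^\times$ is independent of $j$.
If $\Hpar(\cV)$ has even dimension, then its determinant is $1$.
\end{proposition}

\begin{proof}
Suppose that $k$ has positive characteristic.
Lift the points $s_j$ to sections of $\bP^1$ over the Witt vectors $W(k)$, and let $\mathcal{U}$ be the complement of these sections.
The sheaf $\cV$ is tame by~\eqref{PL}.
By the specialization theory of tame fundamental groups \cite[XIII, \S2]{SGA1}, it extends with its symplectic form to a lisse sheaf on $\mathcal{U}$, with the same monodromy group on the geometric generic fiber.
By Abhyankar's lemma, the local monodromy along each section is still given by~\eqref{PL}.

For a lisse sheaf that is tame along a relative normal crossings divisor in a smooth proper family, the direct images with and without compact support are lisse and commute with base change \cite[Th.\ finitude, Appendice]{SGA45}.
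Hence $\Hpar$, with its cup product, is the same on the special and geometric generic fibers.
This reduces us to characteristic zero.
There, fundamental groups and cohomology are invariant under extension of algebraically closed fields, so we may assume $k = \bC$.

Over $\bC$, the tame character takes the same value on each positively oriented loop $g_j$, namely the generator $(e^{2\pi\sqrt{-1}/\ell^\nu})_\nu$ of $\bZ_\ell(1)$.
Thus the $g_j$ act by transvections with a common coefficient.
The vectors of these transvections span $V$, since there are no invariants, and $r \geq 2$ because $V \neq 0$.
The claim now follows from the comparison with singular cohomology and Proposition~\ref{proposition-topological}.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem-determinant}}
\label{section-proof-determinant}
For $Y$ smooth and projective of pure dimension $2m$, set
\[
\Delta(Y) = (-1)^{\sum_{i<m} b_{2i}(Y)} \det\Bigl(\rH^{2m}(Y), \ (-1)^m \int_Y x\, y\Bigr) \in \bQ_\ell^\times/\bQ_\ell^{\times 2} .
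\]
This invariant is multiplicative in disjoint unions, and the theorem says that it is trivial.
We first record its behavior under two kinds of blowup.

\begin{lemma}
\label{lemma-blowup}
Let $m \geq 1$.
\begin{enumerate}
\item \label{blowup-point}
If $Y'$ is the blowup of $Y$ at a point, then $\Delta(Y') = \Delta(Y)$ and $e(Y') \equiv e(Y) + 1 \pmod 2$.
\item \label{blowup-codim2}
If $\widetilde{Y}$ is the blowup of $Y$ along a smooth subscheme $B$ of pure codimension $2$, then $\Delta(\widetilde{Y}) = \Delta(Y) \Delta(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~\eqref{blowup-point}, let $E$ be the exceptional divisor.
The blowup adds one class $E^i$ in each degree $2i$ with $1 \leq i \leq 2m-1$, which gives the claim about $e(Y')$.
The class $E^m$ is orthogonal to $\rH^{2m}(Y)$, and $\int E^{2m} = -1$.
So the determinant is multiplied by $(-1)^{m+1}$, while $\sum_{i<m} b_{2i}$ increases by $m-1$.

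In~\eqref{blowup-codim2}, we have $\rH^{2i}(\widetilde{Y}) = \rH^{2i}(Y) \oplus \rH^{2i-2}(B)$.
For $i = m$ this decomposition is orthogonal, and the cup product on the second summand is minus the cup product of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-determinant}]
We use induction on $m$, the case $m = 0$ being clear.
Let $m \geq 1$.
By Lemma~\ref{lemma-blowup}\eqref{blowup-point} we may assume that $e(Y)$ is even.

Let $L$ be very ample, and let $d$ be a large even integer.
By \cite[XVII]{SGA7} there is a Lefschetz pencil in $|dL|$.
Let $B$ be its base locus, $f \colon \widetilde{Y} \to \bP^1$ the associated fibration on the blowup, $U \subset \bP^1$ the locus of smooth fibers, and $F$ a smooth fiber.
By Lemma~\ref{lemma-blowup}\eqref{blowup-codim2} and induction, it is enough to show that $\Delta(\widetilde{Y}) = 1$.
The adjunction formula shows that $e(B)$ is divisible by $d^2$.
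So $e(\widetilde{Y}) = e(Y) + e(B)$ is even, and therefore
\begin{equation}
\label{even}
b_{2m}(\widetilde{Y}) \equiv 0 \pmod 2 .
\end{equation}

Let $V \subset \rH^{2m-1}(F)$ be the span of the vanishing cycles $\delta_j$.
Since $F$ has odd dimension, the following facts hold in every characteristic; see \cite[\S\S4--5]{weil1} and \cite[\S4.3]{weil2}.
\begin{enumerate}
\item[(a)] The local monodromy is given by~\eqref{PL}, with a sign $\epsilon$ depending only on $m$. The $\delta_j$ are conjugate up to sign under monodromy.
\item[(b)] There is an orthogonal decomposition $\rH^{2m-1}(F) = \rH^{2m-1}(Y) \oplus V$, in which the first summand is the space of monodromy invariants.
\item[(c)] If the $\delta_j$ are nonzero, then $\rR^b f_* \bQ_\ell$ is constant for $b \neq 2m-1$, and $\rR^{2m-1} f_* \bQ_\ell$ is the direct image of its restriction to $U$.
\end{enumerate}
The number $e(F)$ is a nonconstant polynomial in $d$, while the Betti numbers of $F$ outside the middle degree do not depend on $d$.
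So for $d$ large we have $V \neq 0$ by (b), and then all $\delta_j$ are nonzero by (a).
Let $\cV$ be the corresponding lisse sheaf on $U$.

Every monodromy invariant class in $\rH^b(F)$ comes from $Y$.
Indeed, this is weak Lefschetz for $b \leq 2m-2$, it is (b) for $b = 2m-1$, and for $b \geq 2m$ it follows from the first case by hard Lefschetz on $F$.
Hence the Leray spectral sequence of $f$ degenerates at $E_2$.
For $i < m$ it gives $b_{2i}(\widetilde{Y}) = b_{2i}(F) + b_{2i-2}(F)$, so
\begin{equation}
\label{low-betti}
\sum_{i<m} b_{2i}(\widetilde{Y}) \equiv b_{2m-2}(F) \pmod 2 .
\end{equation}
In the middle degree it gives a filtration $I \subset K \subset \rH^{2m}(\widetilde{Y})$ with
\[
I \cong \rH^{2m-2}(F), \qquad K/I \cong \Hpar(\cV), \qquad \rH^{2m}(\widetilde{Y})/K \cong \rH^{2m}(F) .
\]
The first and last terms have the same dimension by Poincar\'e duality on $F$.
In particular $\dim \Hpar(\cV)$ is even by~\eqref{even}, so $\det \Hpar(\cV) = 1$ by Proposition~\ref{proposition-tame}.

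The spectral sequence is multiplicative.
Thus $I$ is orthogonal to $K$, and the form induced on $K/I$ is a nonzero multiple of the cup product on $\Hpar(\cV)$.
By Lemma~\ref{lemma-subquotient},
\[
\det\Bigl(\rH^{2m}(\widetilde{Y}), \ (-1)^m \int_{\widetilde{Y}} x \, y\Bigr) = (-1)^{b_{2m-2}(F)} .
\]
Together with~\eqref{low-betti}, this shows that $\Delta(\widetilde{Y}) = 1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Primitive cohomology and Tate classes}
\label{section-primitive}

In this section we work over $\Fpbar$.
We call a family of classes $d_\ell \in \bQ_\ell^\times/\bQ_\ell^{\times 2}$, indexed by the primes $\ell \neq p$, \emph{positive} if a single positive rational number represents all of them.
Products of positive families are positive.
We prove a positivity statement for vanishing cohomology in \S\ref{section-vanishing}, extend it to Lefschetz forms in \S\ref{section-lefschetz-forms}, and deduce Theorem~\ref{theorem-tate-classes} in \S\ref{section-proof-tate-classes}.

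\subsection{Vanishing cohomology in even dimension}
\label{section-vanishing}
Let $Z \subset \bP^N$ be a smooth projective variety of dimension $2i+1 \geq 3$.
If $Y \subset Z$ is a smooth hypersurface section, then by the Lefschetz theorems there is an orthogonal decomposition
\begin{equation}
\label{decomposition}
\rH^{2i}(Y) = \rH^{2i}(Z) \oplus V(Y) .
\end{equation}
The spaces $V(Y)$ form a lisse sheaf on the variety $S_d$ of degree $d$ hypersurfaces meeting $Z$ transversally.
We use the following theorem of Katz, which builds on \cite[\S4.4]{weil2}.

\begin{theorem}[{\cite[\S2.2]{katz}}]
\label{theorem-katz}
For all sufficiently large $d$, the image of $\pi_1(S_d)$ is Zariski dense in the orthogonal group of $V(Y)$.
\end{theorem}

\begin{lemma}
\label{lemma-vanishing}
Assume that $b_{2i}(Z)$ is even.
Then there is a smooth hypersurface section $Y \subset Z$ such that $V(Y)$ has even dimension and positive determinant.
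\end{lemma}

\begin{proof}
Fix a prime $\ell \neq p$, and choose $d$ even and large enough for Theorem~\ref{theorem-katz}.
By adjunction $e(Y)$ is divisible by $d$.
Hence $b_{2i}(Y)$ is even, and so is $\dim V(Y)$.
The condition $\det(g^2 - 1) \neq 0$ therefore defines a nonempty Zariski open subset of the orthogonal group, and by Theorem~\ref{theorem-katz} this subset meets the image of $\pi_1(S_d)$.

Choose a model of $Z \subset \bP^N$ over a finite field.
The same condition defines a nonempty, open, conjugation invariant subset of the arithmetic fundamental group of $S_d$.
By the Chebotarev density theorem, this subset contains a Frobenius element.
So there is a section $Y$, defined over a finite field, such that Frobenius acts on $V(Y)$ without the eigenvalues $\pm 1$.

By~\eqref{decomposition}, the characteristic polynomial $R$ of this action is the quotient of the characteristic polynomials on $\rH^{2i}(Y)$ and $\rH^{2i}(Z)$.
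Thus $R$ lies in $\bQ[t]$, is the same for all $\ell \neq p$, and has its roots on the unit circle.
By Lemma~\ref{lemma-isometry}, the determinant of $V(Y)$ is represented for all $\ell \neq p$ by $R(1)R(-1) > 0$.
\end{proof}

\subsection{Lefschetz forms}
\label{section-lefschetz-forms}
Let $X$ be a smooth projective variety of dimension $n$ with an ample class $L$.
For $2i \leq n$ set
\[
\Delta_i(X,L) = (-1)^{\sum_{j<i} b_{2j}(X)} \det\bigl(\rH^{2i}(X), q_i\bigr) .
\]

\begin{proposition}
\label{proposition-lefschetz}
The family $\Delta_i(X,L)$ is positive.
\end{proposition}

\begin{proof}
For $i = 0$ it is represented by $\int_X L^n > 0$, and for $n = 2i$ it is trivial by Theorem~\ref{theorem-determinant}.
So assume $i \geq 1$ and $n \geq 2i+1$.

Replacing $L$ by a multiple rescales $q_i$ by a positive integer, so we may take $L$ very ample.
Let $Z \subset X$ be a smooth linear section of dimension $2i+1$.
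By weak Lefschetz, restriction to $Z$ is an isomorphism in degrees at most $2i$, and it preserves $q_i$.
We may therefore replace $X$ by $Z$.

Next we reduce to the case where $b_{2i}(Z)$ is even.
Let $Z'$ be the blowup of $Z$ at a point, with exceptional divisor $E$, and choose $a > 0$ such that $L' = aL - E$ is ample.
Then $\rH^{2i}(Z')$ is the orthogonal sum of $\rH^{2i}(Z)$, with the form $a \, q_i$, and the line spanned by $E^i$.
Since $\int E^{2i+1} = 1$, the value of the Lefschetz form on $(E^i, E^i)$ is $(-1)^{i+1}$.
The sum $\sum_{j<i} b_{2j}$ increases by $i-1$.
Hence
\[
\Delta_i(Z', L') = a^{b_{2i}(Z)} \Delta_i(Z,L)
\qquad \text{and} \qquad
b_{2i}(Z') = b_{2i}(Z) + 1 .
\]

So we may assume that $b_{2i}(Z)$ is even and, after rescaling again, that $L$ is very ample.
Take $Y \in |dL|$ as in Lemma~\ref{lemma-vanishing}.
We have $b_{2j}(Y) = b_{2j}(Z)$ for $j < i$, and the form $(-1)^i \int_Y x \, y$ restricts to $d \, q_i$ on $\rH^{2i}(Z)$.
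Both summands in~\eqref{decomposition} have even dimension, so Theorem~\ref{theorem-determinant} gives
\[
1 = \Delta(Y) = \Delta_i(Z,L) \cdot \det V(Y) .
\]
As $\det V(Y)$ is positive, so is $\Delta_i(Z,L)$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem-tate-classes}}
\label{section-proof-tate-classes}
By hard Lefschetz there is a $q_i$-orthogonal decomposition
\[
\rH^{2i}(X) = \rH^{2i}(X)_{\prim} \oplus L \cdot \rH^{2i-2}(X) ,
\]
and $q_i(Lx, Ly) = -q_{i-1}(x,y)$.
With the convention $\Delta_{-1} = 1$, it follows that
\[
\det\bigl(\rH^{2i}(X)_{\prim}, q_i\bigr) = \Delta_i(X,L) \, \Delta_{i-1}(X,L) .
\]
This family is positive by Proposition~\ref{proposition-lefschetz}.

Choose a model of $(X,L)$ over a finite field so large that Frobenius is unipotent on $\rT^i_\ell(X)$.
Frobenius is then an isometry of $q_i$ that respects the decomposition above.
So its characteristic polynomial on $\rH^{2i}(X)_{\prim}$ is rational and independent of $\ell$.
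Write it as $(t-1)^s R(t)$ with $R(1) \neq 0$.
No root of $R$ is a root of unity, and in particular $R(-1) \neq 0$.

The generalized $1$-eigenspace of an isometry is orthogonal to the other generalized eigenspaces.
Thus there is an orthogonal decomposition
\[
\rH^{2i}(X)_{\prim} = \rT^i_\ell(X)_{\prim} \oplus W ,
\]
where Frobenius has characteristic polynomial $R$ on $W$.
By Lemma~\ref{lemma-isometry}, $\det W$ is represented by $R(1)R(-1) > 0$.
Therefore the determinant of $\rT^i_\ell(X)_{\prim}$ is positive. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Numerical Cartan determinants}
\label{section-cycles}

In this section we pass from cohomology to cycles.
After comparing the Euler form with the intersection form, we prove Theorem~\ref{theorem-cartan} and Corollary~\ref{corollary-algebraic}.

\subsection{The Euler form and the intersection form}
The following lemma is contained in \cite[\S2]{LSZ}; we recall the short argument.

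\begin{lemma}
\label{lemma-euler}
Let $X$ be a smooth projective variety of dimension $2m$, and let $r_i = \dim \rN^i(X)$. Then
\[
c(X) = (-1)^{r_0 + \cdots + r_{m-1}} \det\bigl(\rN^m(X), q_m\bigr) \quad \text{in } \bQ^\times/\bQ^{\times 2} .
\]
\end{lemma}

\begin{proof}
On $\bigoplus_i \rN^i(X)$ consider the nondegenerate symmetric form
\[
\beta(x,y) = \sum_i (-1)^i \int_X x_i \, y_{2m-i} .
\]
Riemann--Roch gives $\chi(E,F) = \beta(\ch(E), \td(X) \, \ch(F))$.
It follows that the Chern character identifies $\Knum(X) \otimes \bQ$ with $\bigoplus_i \rN^i(X)$.
Multiplication by $\td(X)$ is unipotent, so $\chi$ and $\beta$ have the same determinant.
Now apply Lemma~\ref{lemma-subquotient} with $I = \bigoplus_{i > m} \rN^i(X)$ and $K = \bigoplus_{i \geq m} \rN^i(X)$.
\end{proof}

We also need a standard consequence of the Tate conjecture, cf.~\cite[\S2]{tate}.

\begin{lemma}
\label{lemma-tate}
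Let $X$ be a smooth projective variety of dimension $n$ over $\Fpbar$ that satisfies $(\rT^i)$.
For every $\ell \neq p$, the cycle class map induces isomorphisms
\[
\rN^i(X) \otimes \bQ_\ell \cong \rT^i_\ell(X)
\qquad \text{and} \qquad
\rN^{n-i}(X) \otimes \bQ_\ell \cong \rT^{n-i}_\ell(X) .
\]
\end{lemma}

\begin{proof}
Every cycle is defined over a finite field, so its class is a Tate class.
Poincar\'e duality restricts to a perfect pairing between $\rT^i_\ell(X)$ and $\rT^{n-i}_\ell(X)$.
By $(\rT^i)$ there are $t_i$ cycles of codimension $i$ and $t_i$ cycles of codimension $n-i$ whose intersection matrix is invertible.
For every $\ell$, their classes are therefore bases of these two spaces.
A numerically trivial cycle in either codimension is orthogonal to the basis in the other, so its class vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem-cartan}}
For~\eqref{item-hodge}, apply Lemma~\ref{lemma-tate} in codimensions $i$ and $i-1$.
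After tensoring with $\bQ_\ell$, it identifies the map $L^{n-2i+1} \colon \rN^i(X) \to \rN^{n-i+1}(X)$ with the corresponding map on Tate classes.
Taking kernels gives an isometry
\[
\rN^i(X)_{\prim} \otimes \bQ_\ell \cong \rT^i_\ell(X)_{\prim}
\]
for every $\ell \neq p$.
In particular, $q_i$ is nondegenerate on $\rN^i(X)_{\prim}$.
By Theorem~\ref{theorem-tate-classes} and Lemma~\ref{lemma-squares}, its determinant is a positive rational number.
Equivalently, the number of its negative eigenvalues is even.

For~\eqref{item-cartan}, note that the eigenvalues of Frobenius on $\rH^{2i}(X)/\rT^i_\ell(X)$ are the roots of a rational polynomial and are not real.
So this quotient has even dimension, and
\[
r_i = t_i \equiv b_{2i}(X) \pmod 2
\]
for all $i$.
By Lemma~\ref{lemma-tate}, the space $\rH^{2m}(X)$ is the orthogonal sum of $\rN^m(X) \otimes \bQ_\ell$ and a subspace on which Frobenius has characteristic polynomial $R$.
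Lemmas~\ref{lemma-isometry} and~\ref{lemma-euler} now give
\[
c(X) \cdot R(1) \, R(-1) = \Delta(X) \quad \text{in } \bQ_\ell^\times/\bQ_\ell^{\times 2}
\]
for every $\ell \neq p$.
The right side is trivial by Theorem~\ref{theorem-determinant}, so the left side is a rational square by Lemma~\ref{lemma-squares}.
Since $R(1)R(-1) > 0$, we conclude that $c(X) > 0$. \qed

\subsection{Proof of Corollary~\ref{corollary-algebraic}}
Let $\dim X = 2m$.
By the hypothesis and Poincar\'e duality, for each $i$ there are $b_{2i}$ cycles of codimension $i$ and $b_{2i}$ cycles of codimension $2m-i$ whose intersection matrix is invertible.
The Betti numbers do not depend on $\ell$.
So, as in the proof of Lemma~\ref{lemma-tate}, we get $\rN^i(X) \otimes \bQ_\ell \cong \rH^{2i}(X)$ for every $\ell$ invertible in the base field.
By Lemma~\ref{lemma-euler} and Theorem~\ref{theorem-determinant}, we have $c(X) = \Delta(X) = 1$ in $\bQ_\ell^\times/\bQ_\ell^{\times 2}$ for all such $\ell$.
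By Lemma~\ref{lemma-squares}, the integer $c(X)$ is a perfect square. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
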